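# Optimal scaling of sustained entanglement in continuously monitored optomechanical systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Reinforcement learning (RL) has been used to hold the logarithmic negativity of a lossy optomechanical system near $\ln 2$ under weak continuous photon-number measurement. The evidence is numerical and covers finite times. We determine, to leading order, how much entanglement can be sustained indefinitely in this setting. Let $\eta$ be the measurement rate, $\kappa$ the cavity decay rate, and $L=\ln(\eta/\kappa)$. For large $L$, a fixed periodic sequence of beam-splitter pulses and weak noise pumping keeps the long-time average of the conditional logarithmic negativity, and of the distillable entanglement, above $L-8\ln L$. The sequence needs no training or feedback, and works at any fixed coupling strength and mechanical temperature. Conversely, no controller with polynomially bounded photon moments exceeds $L+\ln L+O(1)$, whether the interaction is linear or nonlinear. The sustainable entanglement is therefore unbounded, and its optimal growth is $\ln(\eta/\kappa)$.

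## I. Introduction

Entanglement between light and mechanical motion is useful only while it survives dissipation. Continuous measurement can remove the entropy that dissipation creates, but it also disturbs the state. A basic question in entanglement engineering is how much entanglement a given measurement can sustain against a given loss.

Ye, Arenz, Lukens and Lai [1] applied deep RL to this problem, using the multiplexed photon-number measurement of Refs. [2,3]. Their target was a logarithmic negativity of $\ln 2$. With a linear interaction, their agent reached about 65% of the target from the photocurrent and 85% from the expected photon number, and a tuned Bayesian controller reached 93%. With a nonlinear interaction, a two-phase training procedure aimed at the same target. These simulations leave open whether entanglement can be kept forever, whether it can be made much larger, and how far a trained agent is from the best controller.

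Existing analytical results mostly concern Gaussian states. In the rotating-wave approximation, a constant blue-detuned drive gives a stationary intracavity logarithmic negativity of at most $\ln 2$, and a constant red-detuned drive gives none [4]. Limits on Gaussian feedback are known when the dissipative channels themselves are monitored [5,6]. Such feedback has been developed for optomechanics [7] and recently optimized jointly with parametric driving [8]. Engineered reservoirs can also sustain values above $\ln 2$ [9,10]. These schemes use different resources. In the setting of Ref. [1], the lost photons are never detected and the conditional states are non-Gaussian. To our knowledge, neither a protocol sustaining unbounded entanglement nor a limit on all controllers was known for it.

In this paper we provide both, using several known ideas. Beam splitters entangle Fock states, by an amount that can grow logarithmically with photon number [11,12]. The entropy removed by diffusive measurement has an exact rate, bounded by a variance [13,14]. Entropy production under loss was analyzed in Ref. [15], and bounds on entanglement by quadrature noise appear in Ref. [16]. What is new here is the protocol, its analysis with the measurement always on, and the matching limit.

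Our main results are as follows. First, in the linear regime, an open-loop protocol sustains entanglement $(1-o(1))\ln(\eta/\kappa)$ over an infinite horizon (Theorem 1). Second, under a moment condition, no choice of Hamiltonian feedback improves the leading term (Theorem 2). This limit covers RL agents in both regimes of Ref. [1]. All results are analytical, and the proofs are in the Appendices.

## II. Results

### A. Setting for entanglement engineering

Let $a$ and $b$ be the cavity and mechanical annihilation operators. Write $\hat n=a^\dagger a$, $\hat N=a^\dagger a+b^\dagger b$, and let $P_n$ project onto $n$ photons. With $\hbar=1$, the state conditioned on the measurement record obeys the stochastic master equation (SME)

$$
d\rho=\Big(-i[\hat H_t,\rho]+\mathcal L_{\rm env}\rho+\nu_t\big(\mathcal D[a]+\mathcal D[a^\dagger]\big)\rho+\eta\sum_n\mathcal D[P_n]\rho\Big)dt+\sqrt\eta\sum_n\mathcal H[P_n]\rho\,dW_n .\tag{1}
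$$

Here $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, $\mathcal H[P]\rho=P\rho+\rho P-2\langle P\rangle\rho$, and

$$
\mathcal L_{\rm env}=\kappa\mathcal D[a]+\gamma\mathcal D[b]+\gamma n_{\rm th}\big(\mathcal D[b]+\mathcal D[b^\dagger]\big).
$$

The records are $dY_n=2\sqrt\eta\langle P_n\rangle dt+dW_n$. The linear and nonlinear Hamiltonians are

$$
\hat H_{bs}=G(t)(a^\dagger b+ab^\dagger),\qquad
\hat H_{nl}=-\Delta(t)\hat n+\omega_m b^\dagger b+g_0\hat n(b+b^\dagger)+\alpha_L(t)(a+a^\dagger).
$$

As in Ref. [1], $a$ denotes the displaced cavity mode in the linear regime. We have removed the local rotation $\omega_m\hat N$ from $\hat H_{bs}$.

For $\nu_t=n_{\rm th}=0$, Eq. (1) is the equation of Ref. [1]. The rate $\nu_t\ge0$ describes a weak white-noise drive of the cavity, whose realization need not be known. Some supply of energy is necessary in the linear regime. Without it, the single excitation used in Ref. [1] gives $E_N\le\langle\hat N\rangle$, which decays on average at least as fast as $e^{-\gamma t}$ for $\gamma\le\kappa$. Every policy then has long-time average zero.

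We use natural logarithms and two measures of entanglement,

$$
E_N(\rho)=\ln\|\rho^\Gamma\|_1,\qquad J(\rho)=\max\{0,\,S(\rho_a)-S(\rho)\}.
$$

Here $\Gamma$ is the partial transpose, $S$ is entropy, and $\rho_a$ is the reduced cavity state. The distillable entanglement $E_D$ satisfies $J\le E_D\le E_N$ [17,18]. These inequalities carry over to finite-energy states by truncating each mode locally. Following Ref. [1], we evaluate entanglement on the conditional state and average over records and time:

$$
\overline X(t)=\frac1t\int_0^t\mathbb E\,X(\rho_u)\,du .
$$

### B. Open-loop control in linear quantum optomechanics

Fix a coupling $G>0$ and set

$$
L=\ln\frac\eta\kappa,\qquad T=\frac{L^3}{\eta},\qquad \tau=\frac{2L}{\eta},\qquad k=\big\lceil 2e^{\pi\eta/(2G)}\ln L\big\rceil .
$$

The protocol repeats three stages with period $T$. The measurement stays on throughout, and the pump is on only in the first stage.

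1. **Pump.** Apply the coupling $G$ and the noise rate $\nu=G/(\pi L)$ for a time $\pi/G$.
2. **Readout.** Perform $k$ blocks. Each consists of a wait of length $\tau$ at zero coupling, a swap pulse with coupling $G$ and length $\pi/(2G)$, and a second wait of length $\tau$.
3. **Hold.** Apply the coupling $G$ for the rest of the period.

**Theorem 1.** *Fix $G/\eta>0$, $\gamma/\kappa\in(0,1]$ and $n_{\rm th}\ge0$. For all sufficiently large $L$, and any initial mixture of finitely many Fock states, the protocol gives*

$$
\liminf_{t\to\infty}\overline{E_N}(t)\ \ge\ \liminf_{t\to\infty}\overline J(t)\ \ge\ L-8\ln L .\tag{2}
$$

*Moreover, for every $\epsilon>0$, the long-time average of $\Pr[J(\rho_t)<(1-\epsilon)L]$ is at most $(8\ln L+2)/(\epsilon L)$.*

The second statement shows that the average is not produced by rare trajectories. As $L$ grows, nearly every trajectory carries close to $L$ nats of distillable entanglement nearly all the time.

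### C. Limit on feedback in linear and nonlinear quantum optomechanics

A *controller* is any rule that chooses a two-mode Hamiltonian $\hat H_t$ and a pump rate $\nu_t$ from the past record, possibly with memory and random seeds. It may in particular use any function of the conditional state. As in numerical work, we understand the controlled SME as the limit of models with a Fock-space cutoff (Sec. IV).

**Theorem 2.** *Suppose that, uniformly in the cutoff, $\mathbb E\langle(\hat n+1)^2\rangle_t\le M$ for an integer $M$ and all $t$, and that $\mathbb E\langle\hat N\rangle_t$ is bounded by a polynomial in $t$. Then, for every controller,*

$$
\limsup_{t\to\infty}\overline{E_N}(t)\le\ln\Big(3+\frac{2\eta+\gamma}{\kappa}\Big)+\ln(1+\ln M).\tag{3}
$$

The hypotheses exclude runaway amplification. They hold for the protocol of Sec. II B with $M\le(\eta/\kappa)^2$ when $L$ is large. They also hold for every unpumped policy acting on $\hat H_{nl}$ with $|\alpha_L|\le A$, with $M=O((1+A/\kappa)^4)$, regardless of $g_0$ and $\Delta(t)$. Both claims are checked in Appendix E. Combining the theorems gives the scaling law.

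**Corollary.** *Fix the parameters of Theorem 1 and $r\ge2$. Let $E^*$ be the supremum of $\limsup_t\overline{E_N}(t)$ over controllers satisfying the hypotheses of Theorem 2 with $M\le(\eta/\kappa)^r$. For large $L$,*

$$
L-8\ln L\ \le\ E^*\ \le\ L+\ln L+O(1).
$$

*The same bounds hold with $E_D$ in place of $E_N$.*

### D. Physical understanding of the scaling law

Entanglement $\ln d$ requires about $d$ photons, and their loss creates entropy at a rate of order $\kappa d$. The measurement removes entropy at a rate of at most $2\eta$. A lasting balance thus requires $d\lesssim\eta/\kappa$, whatever the Hamiltonian.

The protocol nearly saturates this balance. The pump maintains about

$$
N_0=\frac{\eta}{\kappa L^4}
$$

excitations, so a quantum is rarely lost within one period. The readout finds the photon and phonon numbers up to a short list of candidates, which almost purifies the state. During the hold, the beam splitter spreads the state over the levels $|n,N-n\rangle$. Measurement backaction does not destroy this entanglement, because it preserves purity and the record is too slow to locate the state among so many levels.

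## III. Discussion

In the measurement setting of Ref. [1], $\ln 2$ is not a ceiling. Arbitrarily large entanglement can be sustained indefinitely by red-detuned driving and classical noise, provided that measurement is fast enough relative to loss. Feedback, learned or otherwise, can improve on the fixed sequence by at most $O(\ln L)$.

The result has the following limitations.

- Theorem 1 is asymptotic, and we have not optimized its constants. The right side of Eq. (2) exceeds $\ln2$ only beyond $L\approx27$. It gives no numerical improvement at the ratio $\eta/\kappa=100$ used for the linear benchmark of Ref. [1]. Theorem 2 holds at all parameter values.
- The entanglement is conditional, so the record must be kept in order to use it. The protocol does not lock a particular state, and the guarantee excludes the pump and readout stages.
- We assume unit detection efficiency and access to all the projectors, as written in Eq. (1), together with exact swap pulses. The protocol needs no training, but it does need this calibration.
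- For $\hat H_{nl}$ we prove only the upper bound.

Whether $\hat H_{nl}$ attains the same law at fixed $g_0/\omega_m$ remains open, as does the coefficient of $\ln L$. At moderate $\eta/\kappa$, the three-stage sequence offers a starting policy for RL, and Eq. (3) gives a benchmark that is independent of any algorithm.

## IV. Methods

### A. Stochastic master equation

From here on we set $\eta=1$, so that $\kappa=e^{-L}$. We use two standard representations of Eq. (1).

*Linear form* [19]. Under a reference measure, with expectation $\mathbb E_0$, the $Y_n$ are independent Wiener processes. The unnormalized state obeys

$$
d\sigma=\mathcal L\sigma\,dt+\sum_n(P_n\sigma+\sigma P_n)\,dY_n,
$$

where $\mathcal L$ is the drift generator in Eq. (1). The physical probability density of the record is $\operatorname{Tr}\sigma$, and $\rho=\sigma/\operatorname{Tr}\sigma$. Without baths and pump, the evolution is $\sigma\mapsto V\sigma V^\dagger$, where $V$ depends on the record and $\mathbb E_0V^\dagger V=1$. If also $\hat H=0$, then over a time $\tau$ one has $V=\sum_ne^{\Delta Y_n-\tau}P_n$.

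*Random kicks.* We have $\sum_n\mathcal D[P_n]=\mathcal P-1$, where

$$
\mathcal P\rho=\sum_nP_n\rho P_n=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{i\phi\hat n}\rho\,e^{-i\phi\hat n}.
$$

For open-loop control, the unconditional state $\bar\rho_t=\mathbb E\rho_t$ therefore evolves as if the cavity received uniformly random phase kicks at the times of a unit-rate Poisson process.

*Cutoffs.* A cutoff is a finite-dimensional span of Fock states that contains the initial state and is invariant under $a$ and $b$. All operators are compressed to it, and the controls are bounded on bounded time intervals. The uncut model is the limit in distribution, in trace norm, of these models at each time.

### B. Conventions and elementary bounds

In Appendices A–D, $L$ is large, and $C,c>0$ denote constants depending only on $G$, $\gamma/\kappa$ and $n_{\rm th}$. We write $S$ for Shannon entropy as well.

A distribution on $\{0,1,\dots\}$ with mean $x$ has entropy at most $1+\ln(1+x)$. Consequently, a two-mode state satisfies

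$$
S(\rho)\le2+2\ln(1+\langle\hat N\rangle).\tag{4}
$$

Two distributions on $N+1$ points at total variation distance $\delta$ have entropies differing by at most $\delta\ln(N+1)+\ln2$ [20].

Under the protocol, $\rho_t$ commutes with $\hat N$, because the initial state does and Eq. (1) is covariant under $e^{i\phi\hat N}$. For $\sigma\ge0$ commuting with $\hat N$, estimating each sector of fixed $N$ separately gives

$$
\|\mathcal L_{\rm env}\sigma\|_1\le C\kappa\operatorname{Tr}[(\hat N+1)\sigma].\tag{5}
$$

## Appendix A: The unconditional state

**Lemma 1.** *For all sufficiently late $t$, $\operatorname{Tr}(\hat N\bar\rho_t)\le CN_0$ and $S(\bar\rho_t)\ge2\ln N_0-C$.*

*Proof.* The unconditional mean obeys

$$
\frac{d}{dt}\langle\hat N\rangle\le\nu_t+\gamma n_{\rm th}-\gamma\langle\hat N\rangle .
$$

The integral of $\nu_t$ over a period is $1/L$. At late times, the mean is therefore at most $1+n_{\rm th}+[L(1-e^{-\gamma T})]^{-1}\le CN_0$.

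For the entropy, condition on the times and phases of the kicks. The evolution is then a passive lossy channel followed by a Gaussian random displacement $z\in\mathbb C^2$, with covariance

$$
\Sigma_t\ge\int_0^t\nu_u\,R(t,u)\,ee^\dagger R(t,u)^\dagger\,du,\qquad e=(1,0)^{\mathsf T}.
$$

Here $R$ propagates the mode amplitudes according to $\dot z=-iG(t)\sigma_xz-\frac12\operatorname{diag}(\kappa,\gamma)z$ and the kicks. Since $\gamma\le\kappa$, we have $RR^\dagger\ge e^{-\kappa(t-u)}\mathbb 1$.

Each pump stage is free of kicks with probability $e^{-\pi/G}$, independently of the others. In such a stage, and without damping, $Re=(\cos Gv,-i\sin Gv)^{\mathsf T}$ after a time $v$. Integration over $0\le v\le\pi/G$ gives the contribution $\mathbb 1/(2L)$ at the end of the stage. With damping, it is at least $\mathbb 1/(4L)$ for small $\kappa$.

Consider the last $\lfloor1/(\kappa T)\rfloor=\lfloor LN_0\rfloor$ completed pump stages. Propagation to time $t$ reduces each contribution by at most a factor $e^2$. By Chebyshev's inequality, at least half the expected number of these stages are free of kicks, except with probability $C/(LN_0)$. On that event, $\Sigma_t\ge cN_0\mathbb 1$.

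The displacement density is at most $1/(\pi^2\det\Sigma_t)$. Also, $\int D(z)\rho D(z)^\dagger d^4z/\pi^2=\mathbb 1$ for every state $\rho$, where $D(z)$ is the displacement operator. The output state thus has norm at most $1/\det\Sigma_t$, and entropy at least $2\ln(cN_0)$. Concavity and nonnegativity of $S$ complete the proof. ∎

## Appendix B: Purification by the readout

**Lemma 2.** *At every time $t$ in a sufficiently late hold stage, $\mathbb E S(\rho_t)\le\ln k+C$.*

*Proof.* By concavity, forgetting the record before the current readout can only increase the mean entropy. We may therefore start the readout from $\bar\rho$. We construct a record-dependent projector $\Pi_t$, of rank at most $k$ and commuting with $\hat N$, such that

$$
\varepsilon:=\mathbb E\operatorname{Tr}[(1-\Pi_t)\rho_t]\le C/L.\tag{B1}
$$

*Step 1: readout without baths.* Omit $\mathcal L_{\rm env}$. The total number $N$ is then a conserved classical random variable. Put $D=\lfloor e^L\rfloor$. Lemma 1 gives $\Pr(N>D)\le C/L^4$, so we condition on a value $N\le D$.

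During a wait, $V=\sum_ne^{\Delta Y_n-\tau}P_n$. The record and the photon number at the end of the wait then have the following joint law. A number $n$ is drawn from the initial photon distribution. Given $n$, the increments $\Delta Y_j$ are independent Gaussians with variance $\tau$ and mean $2\tau\delta_{jn}$.

Estimate $n$ by the index $j\le D$ with the largest increment. For $j\ne n$, the difference $\Delta Y_n-\Delta Y_j$ has mean $2\tau$ and variance $2\tau$, so it is negative with probability at most $e^{-\tau}$. The estimate is wrong with probability at most $De^{-\tau}\le e^{-L}$.

Averaged over its record, a swap pulse is a mixture of channels. With probability $q=e^{-\pi/(2G)}$ there is no kick, and $|n,m\rangle$ is mapped to $|m,n\rangle$ up to a phase. Let $N_i$ be the sum of the two estimates in block $i$. Whatever happened before that block, $N_i=N$ with probability at least $q(1-e^{-L})^2\ge q/2$. All $k$ blocks fail with probability at most $e^{-kq/2}\le1/L$.

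Let $n_*$ be the last estimate, and let $\Pi$ project onto the span of the states $|n_*,N_i-n_*\rangle$ with $N_i\ge n_*$. A Fock measurement at the end of the readout falls outside this list only if $N>D$, all blocks fail, or the last estimate is wrong. Hence $\mathbb E\operatorname{Tr}[(1-\Pi)\rho]\le C/L$.

*Step 2: hold without baths.* Let $V$ propagate from the end of the readout to $t$, and let $\Pi_t$ project onto $V\operatorname{Ran}\Pi$. It commutes with $\hat N$, because each spanning vector has a definite total number. Since

$$
(1-\Pi_t)V=(1-\Pi_t)V(1-\Pi)\quad\text{and}\quad\mathbb E_0V^\dagger V=1,
$$

the mean weight outside the subspace does not increase.

*Step 3: restoring the baths.* Let $\sigma$ and $\sigma'$ solve the linear SME with and without $\mathcal L_{\rm env}$, from the start of the readout and with the same record. Variation of constants gives

$$
\sigma_t-\sigma'_t=\int V(t,u)(\mathcal L_{\rm env}\sigma_u)V(t,u)^\dagger du .
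$$

For Hermitian $X$, splitting into positive and negative parts shows that $\mathbb E_0\|VXV^\dagger\|_1\le\|X\|_1$. Equation (5) and Lemma 1 then give $\mathbb E_0\|\sigma_t-\sigma_t'\|_1\le C\kappa N_0T=C/L$. This proves Eq. (B1).

*Step 4: entropy.* Put $x=\operatorname{Tr}[(1-\Pi_t)\rho_t]$. Dephasing between $\Pi_t$ and its complement cannot decrease entropy, so

$$
S(\rho_t)\le\ln2+\ln k+xS(\rho^\perp),
$$

where $\rho^\perp$ is the normalized component in the complement. Since $\Pi_t$ commutes with $\hat N$, we have $x\operatorname{Tr}(\hat N\rho^\perp)\le\operatorname{Tr}(\hat N\rho_t)$. Equation (4) and Jensen's inequality yield

$$
\mathbb E[xS(\rho^\perp)]\le2\varepsilon+2\varepsilon\ln(1+CN_0/\varepsilon).
$$

The right side increases with $\varepsilon$ and is bounded by a constant at $\varepsilon=C/L$, because $\ln N_0\le L$. ∎

## Appendix C: Spreading during the hold

Let $p_t=(\langle P_n\rangle_t)_n$ be the conditional photon distribution. Since $\rho_t$ commutes with $\hat N$, its cavity marginal is diagonal and has entropy $S(p_t)$.

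The next lemma limits how much a short record can sharpen $p_t$. Its proof adapts the martingale argument for the Gaussian logarithmic Sobolev inequality [21].

**Lemma 3.** *For open-loop control, let $\tilde p$ be the expectation of $p_t$ given the record up to $t-s$. Then $\mathbb ES(p_t)\ge\mathbb ES(\tilde p)-2s$.*

*Proof.* Let $F_n(u)$ be $P_n$ propagated backward from $t$ to $u$ by the unconditional evolution. These operators are positive and sum to the identity. Put $Q_j=P_j-\langle P_j\rangle_u$. The martingale $m_n(u)=\operatorname{Tr}[F_n(u)\rho_u]$ satisfies

$$
dm_n=2\sum_j\operatorname{Re}\operatorname{Tr}(F_nQ_j\rho_u)\,dW_j .
$$

By the Cauchy–Schwarz inequality, $|\operatorname{Tr}(F_nQ_j\rho)|^2\le m_n\operatorname{Tr}(F_nQ_j\rho Q_j)$. Apply Itô's formula to $(m_n+\delta)\ln(m_n+\delta)$ and let $\delta\downarrow0$. This gives

$$
\mathbb E\big[m_n\ln m_n\big]_{t-s}^{\,t}\le2\,\mathbb E\int_{t-s}^t\sum_j\operatorname{Tr}(F_nQ_j\rho_uQ_j)\,du .
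$$

Summed over $n$, the integrand becomes $\sum_j\langle P_j\rangle(1-\langle P_j\rangle)\le1$. All entropies are finite because the mean energy is finite. ∎

**Lemma 4.** *Let $B=e^{-i\theta(a^\dagger b+ab^\dagger)}$ and $w_{ln}=|\langle l,N-l|B|n,N-n\rangle|^2$. Then*

$$
\sum_{l,n=0}^Nw_{ln}^2\le\frac{1+\ln(N+1)}{|\sin2\theta|}.
$$

*Proof.* The sector with total number $N$ carries spin $N/2$, with $J_z=\hat n-N/2$ and $B=e^{-2i\theta J_x}$. Put $U=B^\dagger e^{i\phi J_z}B$. By Parseval's identity, $\sum_lw_{ln}^2$ is the average of $|U_{nn}|^2$ over $\phi\in[0,2\pi]$. By the same identity, $\sum_n|U_{nn}|^2$ is the average of $|\operatorname{Tr}(Ue^{i\chi J_z})|^2$ over $\chi\in[0,4\pi]$.

In the spin-$\frac12$ representation, the off-diagonal entries of $U$ have modulus $v=|\sin(\phi/2)\sin2\theta|$. Thus $Ue^{i\chi J_z}$ has eigenvalues $e^{\pm i\omega}$ with $\cos\omega=\sqrt{1-v^2}\cos(\chi/2+\chi_0)$ for some $\chi_0$. Its trace in spin $N/2$ is $\sin((N+1)\omega)/\sin\omega$. The average of $1/\sin^2\omega$ over $\chi$ is $1/v$, so

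$$
\sum_n|U_{nn}|^2\le\min\{N+1,\,1/v\}.
$$

Finally, use $\sin(\pi x/2)\ge x$ on $[0,1]$ and $\int_0^1\min\{N+1,1/x\}\,dx=1+\ln(N+1)$. ∎

**Lemma 5.** *Let $s=\ln L$. If $[t-s,t]$ lies in a sufficiently late hold stage, then $\mathbb ES(p_t)\ge\ln N_0-3\ln L-C$.*

*Proof.* During the hold, write $\mathcal L=\mathcal L_0+\mathcal P-1$, where $\mathcal L_0$ contains the beam splitter and the baths. Decomposing according to the last kick,

$$
e^{s\mathcal L}=e^{-s}e^{s\mathcal L_0}+\int_0^se^{-u}\,e^{u\mathcal L_0}\,\mathcal P\,e^{(s-u)\mathcal L}\,du .
$$

The map $\mathcal P$ sends any state commuting with $\hat N$ to a mixture of the Fock states $|n,m\rangle$. Let $r_u(n,m)$ be the Fock distribution of $\bar\rho_{t-u}$. Let $h_u(n,m)$ be the entropy of the photon distribution of $e^{u\mathcal L_0}(|n,m\rangle\langle n,m|)$. Applying the decomposition to $\rho_{t-s}$ and using concavity gives

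$$
\mathbb ES(\tilde p)\ge\int_0^se^{-u}\sum_{n,m}r_u(n,m)\,h_u(n,m)\,du .\tag{C1}
$$

Fix $N=n+m$ and take $\theta=Gu$ in Lemma 4. By Eq. (5) and variation of constants, the photon distribution defining $h_u$ is within total variation distance $\min\{1,C\kappa(N+1)u\}$ of the column $w_{\cdot n}$. Merging all outcomes at or above $N$ increases neither its entropy nor this distance. The continuity bound of Sec. IV B gives

$$
h_u(n,m)\ge S(w_{\cdot n})-\ln2-C\kappa(N+1)(1+u)L .\tag{C2}
$$

Here we used $\ln(N+1)\le L$ when $N+1\le e^L$, and $\ln(N+1)\le\kappa(N+1)L$ otherwise. By Lemma 1, the last term of Eq. (C2) has mean at most $C(1+u)/L^3$ under $r_u$.

Put $f_n=\sum_lw_{ln}^2$. Jensen's inequality, used twice, gives

$$
\sum_nr_u(n|N)S(w_{\cdot n})\ge-\sum_nr_u(n|N)\ln f_n\ge S\big(r_u(\cdot|N)\big)-\ln\sum_nf_n .
$$

Now average over $N$. By Lemma 1, the joint entropy of $(n,m)$ is at least $S(\bar\rho_{t-u})\ge2\ln N_0-C$, while the entropy of $N$ is at most $\ln N_0+C$. The first term on the right therefore averages to at least $\ln N_0-C$. By Lemma 4 and Jensen's inequality, $\ln\sum_nf_n$ averages to at most $\ln L+C-\ln|\sin2Gu|$. Hence

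$$
\sum_{n,m}r_uh_u\ge\ln N_0-\ln L+\ln|\sin2Gu|-C(1+u).
$$

Both $\ln|\sin2Gu|$ and $1+u$ are integrable against $e^{-u}$ on $[0,\infty)$. Since $1-e^{-s}=1-1/L$ and $\ln N_0\le L$, Eq. (C1) yields $\mathbb ES(\tilde p)\ge\ln N_0-\ln L-C$. Lemma 3 subtracts a further $2\ln L$. ∎

## Appendix D: Proof of Theorem 1

We have $\ln N_0=L-4\ln L$ and $\ln k\le\ln\ln L+C$. By Lemmas 2 and 5,

$$
\mathbb EJ(\rho_t)\ge L-7\ln L-\ln\ln L-C
$$

throughout each late hold stage, apart from its first $\ln L$ time units. The excluded times, including pump and readout, total $O(L\ln L)$ in each period of length $L^3$. Since $J\ge0$, they lower the average by $O(\ln L/L)$. This proves Eq. (2) for large $L$.

For the second statement, write $x_+=\max\{x,0\}$. We have $J\le1+\ln(1+\langle\hat N\rangle)$, and so $(J-L)_+\le1+\ln(1+\kappa\langle\hat N\rangle)$. By Lemma 1, this has mean at most 2 at late times. The identity

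$$
(L-J)_+=L-J+(J-L)_+
$$

bounds the long-time mean of $(L-J)_+$ by $8\ln L+2$. Markov's inequality finishes the proof. ∎

## Appendix E: Proof of Theorem 2

For a state supported in a cutoff space, with eigenvalues $\lambda_j$, define

$$
I(\rho)=\|[a,\sqrt\rho]\|_2^2=2\langle\hat n\rangle+1-2\sum_{j,l}|a_{jl}|^2\sqrt{\lambda_j\lambda_l}.\tag{E1}
$$

Here $a$ is the uncut operator, and its matrix elements are taken in the eigenbasis of $\rho$. This is a form of the Wigner–Yanase skew information [22].

**Lemma 6.** *For every integer $M\ge1$,*

$$
\|\rho^\Gamma\|_1\le(1+\ln M)\Big[I(\rho)+1+\frac{\langle(\hat n+1)^2\rangle}{M}\Big].
$$

*Proof.* Let $|\alpha\rangle$ be a cavity coherent state and $|m\rangle$ a phonon Fock state. Put $\varphi_{\alpha m}=\sqrt\rho\,|\alpha,m\rangle$. Then

$$
\rho=\sum_m\int\frac{d^2\alpha}\pi|\varphi_{\alpha m}\rangle\langle\varphi_{\alpha m}|,\qquad(a-\alpha)\varphi_{\alpha m}=[a,\sqrt\rho]\,|\alpha,m\rangle .
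$$

It follows that $\sum_m\int\|(a-\alpha)\varphi_{\alpha m}\|^2d^2\alpha/\pi=I(\rho)$.

Let $s_1\ge s_2\ge\cdots$ be the squared Schmidt coefficients of one such vector $\varphi$. Both $(a-\alpha)^\dagger(a-\alpha)+1$ and $\hat n+1$ have the simple spectrum $1,2,\dots$ on the cavity. By Ky Fan's minimum principle,

$$
\sum_jjs_j\le\|(a-\alpha)\varphi\|^2+\|\varphi\|^2,\qquad\sum_jj^2s_j\le\|(\hat n+1)\varphi\|^2 .
$$

The Cauchy–Schwarz inequality gives

$$
\big\|(|\varphi\rangle\langle\varphi|)^\Gamma\big\|_1=\Big(\sum_j\sqrt{s_j}\Big)^2\le\sum_{j\ge1}\frac{M}{j(j+M)}\ \sum_js_j\Big(j+\frac{j^2}M\Big).
$$

The first sum on the right equals $\sum_{j=1}^M1/j\le1+\ln M$. Integrate over the decomposition of $\rho$ and use the triangle inequality. ∎

**Lemma 7.** *In every cutoff model and for every controller,*

$$
\mathbb ES(\rho_t)-S(\rho_0)\ge\int_0^t\big[\kappa\,\mathbb EI(\rho_u)-\kappa-\gamma-2\big]du .
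$$

*Proof.* Suppose first that $\rho_0$ is positive definite. The unnormalized state dominates its no-jump part $V\rho_0V^\dagger$, and $V$ is invertible, so $\rho_u$ stays positive definite. We apply Itô's formula to $S$ and collect the drift terms.

The Hamiltonian contributes zero. The pump and thermal terms generate unital channels, so their contributions are nonnegative.

Since the cutoff space is invariant under $a$, cavity loss contributes

$$
\kappa\sum_{j,l}|a_{jl}|^2\lambda_l\ln\frac{\lambda_l}{\lambda_j}\ \ge\ 2\kappa\sum_{j,l}|a_{jl}|^2\big(\lambda_l-\sqrt{\lambda_j\lambda_l}\big)=\kappa(I-1).
$$

We used $\ln y\ge1-1/y$ with $y=\sqrt{\lambda_l/\lambda_j}$, and then Eq. (E1). The same calculation for $b$, whose skew information is nonnegative, shows that mechanical loss contributes at least $-\gamma$.

For the measurement we recall the known rate [13,14]. Put $Q=P_n-\langle P_n\rangle$ and $\ell_{jl}=(\ln\lambda_j-\ln\lambda_l)/(\lambda_j-\lambda_l)$, extended by continuity. The Lindblad and Itô terms of channel $n$ sum to

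$$
\frac12\sum_{j,l}|Q_{jl}|^2\big[(\lambda_j-\lambda_l)^2-(\lambda_j+\lambda_l)^2\big]\ell_{jl}=-2\sum_{j,l}|Q_{jl}|^2\lambda_j\lambda_l\,\ell_{jl}.
$$

The logarithmic mean is at least the geometric mean, so

$$
\lambda_j\lambda_l\,\ell_{jl}\le\sqrt{\lambda_j\lambda_l}\le\tfrac12(\lambda_j+\lambda_l).
$$

Channel $n$ therefore contributes at least $-2\langle Q^2\rangle$, and all channels together contribute at least $-2$.

Stop the process when its least eigenvalue becomes small, take expectations, and remove the stopping. This is justified because $S$ and $I$ are bounded in the cutoff space. For a general initial state, mix in a small amount of the maximally mixed state, keeping the same control rule. The unnormalized solution is linear in $\rho_0$, and $S$ and $I$ are continuous, so the inequality passes to the limit. ∎

*Proof of Theorem 2.* Equation (4) and the energy hypothesis give $\mathbb ES(\rho_t)=O(\ln(2+t))$, uniformly in the cutoff. By Lemma 7,

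$$
\overline I(t)\le1+\frac{2+\gamma}\kappa+o(1)\qquad(t\to\infty).
$$

Lemma 6 then gives

$$
\frac1t\int_0^t\mathbb E\|\rho_u^\Gamma\|_1\,du\le(1+\ln M)\Big(3+\frac{2+\gamma}\kappa+o(1)\Big),
$$

again uniformly in the cutoff. The function $\|\rho^\Gamma\|_1$ is the supremum of its finite local compressions, so it is lower semicontinuous in trace norm. By Fatou's lemma, the bound survives removal of the cutoff at each fixed $t$. Apply Jensen's inequality to the logarithm, let $t\to\infty$, and restore $\eta$. ∎

*Verification of the hypotheses.* For the protocol, take the cutoff $\hat N\le d$. The cut and uncut dynamics agree until a jump leaves this space. Upward jump rates grow at most linearly in $N$, so the probability of leaving by a fixed time tends to zero as $d\to\infty$. The cutoff only suppresses upward jumps. Hence the inequality for $\langle\hat N\rangle$ in Lemma 1 remains valid, as does

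$$
\frac d{dt}\langle\hat N^2\rangle\le(\nu_t+\gamma n_{\rm th})(4\langle\hat N\rangle+1)+\gamma\langle\hat N\rangle-2\gamma\langle\hat N^2\rangle .
$$

For a fixed initial state, these give $M=O(N_0^2)$, which is below $e^{2L}$ for large $L$.

For $\hat H_{nl}$ with $|\alpha_L|\le A$ and $\nu_t=0$, put $x=\mathbb E\langle\hat n^2\rangle$ and $y=\mathbb E\langle b^\dagger b\rangle$. The identity $[a,\hat n^2]=(2\hat n+1)a$ and the Cauchy–Schwarz inequality give, in every cutoff,

$$
\dot x\le2A(2x^{1/2}+1)x^{1/4}-\kappa x,\qquad\dot y\le2|g_0|\sqrt{xy}+\gamma n_{\rm th}.
$$

Thus $x=O((1+A/\kappa)^4)$ for a fixed initial state, and $y$ grows at most quadratically in time.
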